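\documentclass[10pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\CRTS}{\mathrm{CRT}_{\mathrm{S}}}
\newcommand{\CRTI}{\mathrm{CRT}_{\mathrm{I}}}
\newcommand{\CRTW}{\mathrm{CRT}_{\mathrm{W}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}
\newcommand{\z}{\mathtt{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Circular repetition thresholds on sixteen or more letters: All but twelve cases of a conjecture of Currie, Mol, and Rampersad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a linear or circular word on $k\geq 5$ letters a \emph{threshold word} if none of its factors has exponent above $k/(k-1)$, the value of Dejean's repetition threshold $\RT(k)$. Currie, Mol, and Rampersad conjectured that the \emph{weak} and \emph{intermediate circular repetition thresholds}, $\CRTW(k)$ and $\CRTI(k)$, both equal $\RT(k)$ when $k\geq 4$. Mol and Rampersad proved the statement about $\CRTW(k)$ for $k\geq 45$. We show that for every $k\geq 16$ there are circular threshold words on $k$ letters of all sufficiently large lengths. Hence $\CRTI(k)=\CRTW(k)=\RT(k)$ for every $k\geq 16$. The proof uses no computer search.

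\noindent
{\bf MSC 2010:} 68R15

\noindent
{\bf Keywords:} Circular words; Circular repetition threshold; Dejean's conjecture; Threshold words
\end{abstract}

\section{Introduction}

A positive integer $p$ is a \emph{period} of a word if any two letters at distance $p$ in the word are equal. Dividing the length of the word by its least period gives its \emph{exponent}. A word is \emph{$\beta$-free} if all of its factors have exponent less than $\beta$, and \emph{$\beta^+$-free} if they all have exponent at most $\beta$. The \emph{repetition threshold} $\RT(k)$ is the infimum of those $\beta$ for which infinitely many words on $k$ letters are $\beta$-free. Dejean~\cite{Dejean} observed that $\RT(k)\geq k/(k-1)$ and conjectured equality for $k\geq 5$. Carpi~\cite{Carpi} proved this for $k\geq 33$, and the last cases were settled by Currie and Rampersad~\cite{CR} and by Rao~\cite{Rao}. We refer to $k/(k-1)^+$-free words on $k$ letters as \emph{threshold words}.

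A \emph{circular word} is a word considered up to cyclic rotation, and its factors are the factors of its rotations. Following Currie, Mol, and Rampersad~\cite{CMR}, consider the set of lengths of $\beta$-free circular words on $k$ letters, and take the infimum of the $\beta$ for which this set
\begin{enumerate}
\item is infinite, to obtain the \emph{weak} threshold $\CRTW(k)$;
\item contains all large integers, to obtain the \emph{intermediate} threshold $\CRTI(k)$;
\item contains all positive integers, to obtain the \emph{strong} threshold $\CRTS(k)$.
\end{enumerate}
These satisfy
\begin{equation}\label{order}
\RT(k)\leq\CRTW(k)\leq\CRTI(k)\leq\CRTS(k).
\end{equation}

The strong threshold is known for every $k$. It equals $5/2$ for $k=2$~\cite{AC04} and $2$ for $k=3$~\cite{Currie,Shur}. For $k\geq 4$ it equals $1+1/\lceil k/2\rceil$, by Gorbunova~\cite{Gorbunova} when $k\geq 6$ and by Currie, Mol, and Rampersad~\cite{CMR} when $k=4,5$. For the other two thresholds, we have $\CRTW(2)=2$ by Thue (see~\cite{Berstel}), $\CRTI(2)=7/3$~\cite{AC05,Shur}, and $\CRTI(3)=\CRTW(3)=7/4$~\cite{Shur,CMR}. Strengthening a conjecture of Shur~\cite{Shur}, the authors of~\cite{CMR} conjectured that
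\[
\CRTI(k)=\CRTW(k)=\RT(k)\quad\mbox{for all } k\geq 4.
\]

The closest result in this direction is due to Mol and Rampersad~\cite{MR}, who showed that $\CRTW(k)=\RT(k)$ for $k\geq 45$. Their words come from Carpi's uniform morphism, so all of the lengths that they obtain are multiples of a large constant. Tunev~\cite{Tunev} has described computer-assisted constructions of circular threshold words for particular alphabets. As far as we know, $\CRTI(k)$ has not been determined for any $k\geq 4$, and the best general upper bound has been $\CRTS(k)$, which is about $1+2/k$. We prove the full conjecture for all but twelve values of $k$.

\begin{theorem}\label{main}
Let $k\geq 16$. For every sufficiently large $n$ there is a circular threshold word of length $n$ on $k$ letters. Consequently,
\[
\CRTI(k)=\CRTW(k)=\RT(k)=\frac{k}{k-1}.
\]
\end{theorem}

The second statement follows from the first by~\eqref{order} and Dejean's lower bound. The cases $4\leq k\leq 15$ are not settled here.

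Several ingredients of the proof come from earlier work. Our description of words by rests and pairs is Pansiot's encoding~\cite{Pansiot}, in the form of the cylindric representation of Shur and Gorbunova~\cite{SG}. The use of short commuting cycles as counters, to force long periods, is due to Carpi~\cite{Carpi}. Lemma~\ref{sequence} uses the counting method of Rosenfeld~\cite{Rosenfeld}. The plan of reaching every length by mixing pieces of coprime lengths appears in~\cite{CMR}. In place of Carpi's morphism we use the odd--even transposition sorting network (see~\cite{Knuth}), whose walls can be moved to adjust the length of a word.

Sections~\ref{rests}--\ref{reference} develop the construction. Theorem~\ref{main} is proved for even $k$ in Section~\ref{even} and for odd $k$ in Section~\ref{odd}.

\section{Rests, chambers, and events}\label{rests}

We begin with an outline. We write a word in rows of length $k$, so that each letter travels back and forth between two walls as the rows go by. This motion is periodic, but it creates no forbidden factor of small period. We destroy the periodicity with occasional \emph{hops}, each of which permutes three letters, and obtain an infinite threshold word. We then cut long pieces from this word and join them in a circle. At each joint a wall \emph{shifts} by one column, and this is what allows every large length to occur.

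Throughout, $k\geq 16$ is fixed. If $k$ is even we put $h=k/2$. If $k$ is odd we put $a=(k-1)/2$ and $b=a+1$, so that $a\geq 8$.

A \emph{repetition} in a two-way infinite word consists of two occurrences of a nonempty factor $u$, at positions $i$ and $i+p$ with $p\geq 1$. It has \emph{period} $p$, \emph{excess} $e=|u|$, and \emph{span} $[i,i+p+e)$. It is \emph{bad} if $p<(k-1)e$. A word on $k$ letters is a threshold word exactly when it has no bad repetition.

Let $S\subseteq\Z$ be unbounded in both directions, and suppose that the difference between consecutive elements of $S$ is always odd and at least $3$. We call the elements of $S$ \emph{rests}. The other integers split uniquely into \emph{pairs} $\{x,x+1\}$. Define a permutation $\nu$ of $\Z$ by
\[
\nu(x)=\begin{cases}
x+k & \mbox{if $x$ is a rest;}\\
x+k+1 & \mbox{if $\{x,x+1\}$ is a pair;}\\
x+k-1 & \mbox{if $\{x-1,x\}$ is a pair.}
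\end{cases}
\]
If $x$ is a rest, then $\nu$ maps $[x,\infty)$ onto $[x+k,\infty)$, so every orbit of $\nu$ meets $[x,x+k)$ exactly once. Giving each orbit its own letter defines a word $w$ on $k$ letters, up to renaming. The factor of length $k$ that begins at a rest is the \emph{state} at that rest.

We say that the letter at $x$ takes a \emph{step} to $\nu(x)$. In the three cases above it \emph{rests}, \emph{moves right}, and \emph{moves left}, with \emph{displacement} $0$, $1$, and $-1$. So $t$ steps of total displacement $s$ advance a letter by $kt+s$ positions. Any $k-1$ consecutive letters are distinct, and any $k+1$ consecutive letters include the whole alphabet.

\medskip
\noindent\textbf{Chambers.}
Write $(\tau,c)$ for the position $k\tau+c$, and call it the cell in \emph{row} $\tau$ and \emph{column} $c$. If $k$ is even, the columns $1,\dots,k$ form a single \emph{chamber}. If $k$ is odd, the columns $1,\dots,b$ form the \emph{large} chamber and the columns $b+1,\dots,k$ form the \emph{small} chamber. The cells of one chamber in one row form a \emph{segment}, and consecutive segments are separated by a \emph{wall}. The \emph{local coordinates} of $(\tau,c)$ are $(\tau-a,c-b)$ in the small chamber and $(\tau,c)$ otherwise.

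Consider a chamber with $m$ columns, in local coordinates. A cell $(\tau,c)$ lies in \emph{lane} R if $\tau+c$ is even, and in lane L otherwise. Its \emph{slot} is the residue modulo $m$ of
\[
\frac{\tau-c}{2}\quad\mbox{(lane R)}\qquad\mbox{or}\qquad\frac{\tau+c-1}{2}\quad\mbox{(lane L)}.
\]
The \emph{cyclic order} of a segment runs through its R-cells from left to right and then through its L-cells from right to left. Along this order the slots decrease by one at a time. In particular, two cells of a segment at distance $2$ have adjacent slots, and the three cells nearest a wall have consecutive slots.

The \emph{standard rests} are the L-cells in the first column and the R-cells in the last column of each chamber. In the original coordinates they are $(\tau,1)$ and $(\tau,k)$ for even $\tau$, together with $(\tau,b)$ for $\tau\equiv b$ and $(\tau,b+1)$ for $\tau\equiv a \pmod 2$ when $k$ is odd. No two are adjacent. With these rests, letters in lane R move right, letters in lane L move left, a resting letter changes lane, and every letter keeps its slot.

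\medskip
\noindent\textbf{Hops.}
Let $\tau$ be an even local row of a chamber, and let $j=\tau/2$. A \emph{hop with centre $j$} replaces the rest in the first column of this segment by a rest in the third column. The position of the hop is that of the new rest. Naming each letter by its original slot minus $j$, the first five columns become
\begin{equation}\label{hoptable}
\begin{array}{l|rrrrr}
\tau-1 & -1&0&-2&1&-3\\
\tau   & 0&-1&\underline{1}&-2&2\\
\tau+1 & -1&0&1&2&-2\\
\tau+2 & 0&-1&2&1&3\\
\tau+3 & 0&2&-1&3&1
\end{array}
\end{equation}
with the new rest underlined. The letters in slots $j-1$, $j$, $j+1$ pass to slots $j$, $j+1$, $j-1$, respectively. The letter $1$ turns around early and is the only letter to change its place in the cyclic order. The letters $-1$ and $0$ are \emph{delayed}: each keeps its lane but makes one move against it.

\medskip
\noindent\textbf{Shifts.}
A \emph{right shift} takes place at a standard rest $x_0=(\tau_0,1)$. After $x_0$, the chamber has columns $2,\dots,k+1$ if $k$ is even, and the chambers have columns $2,\dots,b$ and $b+1,\dots,k+1$ if $k$ is odd. A \emph{left shift}, used only for even $k$, takes place at a standard rest $x_0=(\tau_0,k)$, and after it the chamber has columns $0,\dots,k-1$.

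In both cases each chamber keeps its parity rule for lanes, and the rests after $x_0$ are those of the new chambers. The position $x_0$, which equals $(\tau_0-1,k+1)$ or $(\tau_0+1,0)$, is a rest for both arrangements. The new arrangement is a translate of the standard one; for odd $k$ the large and small chambers have traded roles. Positions up to $x_0$ are assigned to cells and segments by the old arrangement, and later positions by the new one. Thus segments have length at least $k-1$ if $k$ is even, and length $a$ or $b$ if $k$ is odd. The letter at $x_0$ passes through the wall instead of turning around. We call it the \emph{crossing letter} and denote it by $\gamma$.

\begin{definition}
Hops and shifts are called \emph{events}. A word is \emph{sparse} if it is obtained from the standard rests by hops and at most one shift, in such a way that any two events are at distance at least $5k$ and, when $k$ is odd, no hop in a large chamber is within distance $8k$ of the shift.
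\end{definition}

The following facts can be read off from the definitions and~\eqref{hoptable}.

\begin{lemma}\label{facts}
In a sparse word, the following hold.
\begin{enumerate}
\item\label{stack} No letter rests twice in succession. If $\{x,x+1\}$ and $\{x+k,x+k+1\}$ are both pairs, then they lie in the first two columns of a chamber, and one of them lies in a segment that has a hop.
\item\label{lanes} Each step, other than the one that starts at the shift, takes a letter to the next segment of its chamber, and changes its lane exactly when it is a rest. A letter is delayed at most once during each stay in a lane.
\item\label{cyclic} The cyclic order of a set of letters in one chamber does not change as long as none of them takes a step that starts at an event.
\item\label{straight} The seven steps of $\gamma$ before its rest at the shift, and the seven after it, are moves in one direction.\hfill\qed
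\end{enumerate}
\end{lemma}

\section{Short repetitions}\label{short}

In this section we show that a sparse word has no bad repetition of small period. Given a repetition, each letter of $u$ travels by a sequence of steps from its place in the first occurrence to its place in the second. We call the letter \emph{active} if one of these steps starts at an event.

\begin{lemma}\label{tiny}
In a sparse word, no repetition with $e\leq 2$ is bad, and every repetition with $e\geq 3$ has $p>2k+2$.
\end{lemma}

\begin{proof}
Adjacent letters never take steps of the same displacement. So $p\geq k-1$ always, and $p\geq 2(k-1)$ if $e\geq 2$. This proves the first claim.

If $e\geq 3$ and $p\leq 2k+2$, then each letter of $u$ takes exactly two steps. Consider three consecutive letters of $u$. Suppose that two of them are exchanged in the first step. They must be exchanged again in the second, so $p=2k$. The third letter then either rests twice or belongs to a second pair that is exchanged twice, adjacent to the first. Both are excluded by Lemma~\ref{facts}\ref{stack}. So in the first step the middle letter rests and the outer letters move away from it. The outer letters must return in the second step, and then the middle letter rests again, a contradiction.
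\end{proof}

\begin{lemma}\label{three}
Consider a repetition in a sparse word. Suppose that $u$ contains three inactive letters that lie in a single segment in each occurrence, and whose positions do not all have the same parity. Then $p\geq k(k-1)$ if $k$ is odd, and $p\geq 2k(k-1)$ if $k$ is even.
\end{lemma}

\begin{proof}
The three letters advance by the same number $t$ of rows and the same number $s$ of columns, and $p=kt+s$. Either all three end in the lanes in which they began, or none does. The latter would reverse their cyclic order, contrary to Lemma~\ref{facts}\ref{cyclic}. So among them are a letter $\x$ that begins and ends in lane R and a letter $\y$ that begins and ends in lane L.

For a letter in cell $(\tau,c)$, let $\theta=\tau-c$ in lane R and $\theta=\tau+c$ in lane L. In total, $\theta$ increases by $t-s$ for $\x$ and by $t+s$ for $\y$. An ordinary move does not change $\theta$, and a delay adds $2$. A rest in a last column $\omega$ adds $2\omega+1$, and a rest in a first column $\alpha$ adds $1-2\alpha$. Each of $\x$ and $\y$ rests an even number of times, alternately in a first and a last column. Two consecutive rests add $2(\omega-\alpha+1)\geq 2\mu$, where $\mu=a$ if $k$ is odd and $\mu=k-1$ if $k$ is even. This bound allows for a shift between the two rests.

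If neither letter rests, then each is delayed at most once. So $t\leq 2$ and $p\leq 2k+2$, contrary to Lemma~\ref{tiny}. Suppose that $\y$ rests and $\x$ does not. Then $\y$ enters lane R to the left of $\x$. Two letters in the same lane are never exchanged, so $\y$ cannot reach the last column and return to lane L, a contradiction. The reverse case is symmetric. Hence both letters rest, $t\pm s\geq 2\mu$, and
\[
p=\tfrac{k+1}{2}(t+s)+\tfrac{k-1}{2}(t-s)\geq 2\mu k.\qedhere
\]
\end{proof}

\begin{theorem}\label{shortthm}
Every bad repetition in a sparse word satisfies
\begin{enumerate}
\item $p\geq k(k-1)$, and hence $e\geq k+1$, if $k$ is odd;
\item $p\geq (k-1)(k+4)$, and hence $e\geq k+5$, if $k$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that some bad repetition has a smaller period. After shortening $u$, we may assume that $e\leq k+4$. We have $e\geq 3$ by Lemma~\ref{tiny}. We will find three letters as in Lemma~\ref{three}, which is a contradiction.

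Let $v$ be the prefix of $u$ of length $\min(e,k-1)$, and let $P$ be the number of active letters in $v$. These letters are distinct, so they meet distinct events. Those events lie in $[i,i+p+e-1-k]$, and $p+e-1-k<k(e-1)$. Hence $5(P-1)<e-1$, that is,
\begin{equation}\label{P}
P\leq (e+3)/5.
\end{equation}
Note that a factor with $P'$ active letters and length at least $\max(3,2P'+2)$ contains three inactive letters whose positions do not all have the same parity.

\medskip
\noindent\textbf{Case 1:} $e\leq 9$.

\noindent
Each letter of $u$ takes at most $e-1\leq 8$ steps. If two letters took different numbers $t<t'$ of steps, then their displacements would differ by at least $k$, although $t+t'\leq 15$. So all letters take the same number $t$ of steps and have the same displacement. By Lemma~\ref{tiny} we have $t\geq 3$, and so $e\geq 4$.

Suppose that a letter of $u$ takes the step that starts at the shift. By Lemma~\ref{facts}\ref{straight}, the common displacement is $\pm(t-1)$, say $-(t-1)$. Then no letter of $u$ ever moves right. In the first step, the second and third letters of $u$ therefore cannot move left, so both rest. This is impossible, and the other sign is symmetric. Thus every letter stays in its chamber and advances $t$ rows.

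It follows that two adjacent letters of $u$ are separated by a wall in both occurrences or in neither. In the first case, the left one is the last letter of its segment in two rows that are $t\geq 3$ apart. In between, it must travel to the first three columns of its chamber and back. This takes at least $2(8-3)=10$ steps, which is too many. So $u$ lies in a single segment in each occurrence. By~\eqref{P}, we have $P\leq 1$ if $e\leq 6$ and $P\leq 2$ if $e\leq 9$. Hence $e\geq 2P+2$, and the three letters exist.

\medskip
\noindent\textbf{Case 2:} $10\leq e\leq k+4$.

\noindent
If $k$ is even, cut $v$ at the walls of both occurrences; each occurrence has at most one. If $k$ is odd, cut $v$ at the walls of the first occurrence, of which there are at most two. This gives at most three pieces. In the odd case, the inactive letters of a piece remain in one chamber and are at distance at most $a$ from one another, so they also lie in one segment in the second occurrence.

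If no piece supplies the three letters, then a piece with $P'\geq 1$ active letters has length at most $2P'+1$, and a piece with none has length at most $2$. Since $|v|\geq 10$, this forces $P\geq 1$ and $|v|\leq 2P+5$. For $e=10$, we have $2P+5\leq 9$ by~\eqref{P}. For $11\leq e\leq k+4$, we have
\[
2P+5\leq \frac{2e+31}{5}<\min(e,k-1)=|v|.
\]
Either way we have a contradiction.
\end{proof}

\section{The reference word}\label{reference}

We next schedule the hops so as to exclude the remaining bad repetitions. In each chamber, call the sets of slots $\{3i+1,3i+2,3i+3\}$ \emph{triples}, with \emph{centre} $3i+2$. Here $0\leq i<\lfloor (k-1)/3\rfloor$ if $k$ is even, and $0\leq i<\lfloor m/3\rfloor$ for a chamber with $m$ columns if $k$ is odd. The triples and the remaining single slots are the \emph{classes}. Each chamber has at least three classes.

Let $r$ be the total number of triples. Then $r\geq (k-3)/3$, and $r=5$ for $k=16$ and $k=17$. It follows that
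\[
M:=3^{r-1}\geq 4k.
\]
Put $T=2k$ if $k$ is even and $T=2ab$ if $k$ is odd. Put $B=kT$ and $\Lambda=2MB$. \emph{Block} $q$ consists of the rows $qT,\dots,(q+1)T-1$, and so has $B$ positions.

\begin{lemma}\label{sequence}
There is a binary sequence $(f_i)_{i\in\Z}$ such that, for every $d\geq 1$,
\begin{enumerate}
\item\label{fa} $f_i=f_{i+Md}$ never holds for $4d$ consecutive values of $i$; and
\item\label{fb} $f_i=f_{i+d}$ never holds for $\lceil 10+3\log_2 d\rceil$ consecutive values of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_m$ be the number of binary words of length $m$ that satisfy these conditions, and let $\lambda=5/3$. We show by induction that $c_{m+1}\geq\lambda c_m$; the lemma then follows by compactness. Suppose that appending a letter to a valid word of length $m$ violates a given condition, which forbids $\ell$ consecutive equalities. The resulting word is determined by its prefix of length $m+1-\ell$. By induction there are at most $c_{m+1-\ell}\leq\lambda^{1-\ell}c_m$ such words. Since $\lambda^3>4$, we get
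\[
\frac{c_{m+1}}{c_m}\geq 2-\sum_{d\geq 1}\lambda^{1-4d}-\lambda^{-9}\sum_{d\geq 1}d^{-2}>2-\frac14-\frac1{12}=\lambda.\qedhere
\]
\end{proof}

Fix such a sequence. Give the triple with centre $j$ the \emph{time} $2j$ if $k$ is even, $a+2j$ if it is in the small chamber, and $8b+2j$ if it is in the large chamber. All times lie in $[0,T)$. To say that a triple \emph{hops in block $q$} means that there is a hop in its chamber in the row $qT+(\mbox{its time})$. This hop permutes the three slots of the triple.

Name the triples $C_0,\dots,C_{r-2}$ and $C_*$, subject only to the following.
\begin{itemize}
\item If $k$ is even, then $C_*$ has centre $5$, and $C_0$ has its centre in $[h+3,h+5]$. This centre is at most $k-4$ (it is $11$ when $k=16$).
\item If $k$ is odd, then $C_*$ and $C_0$ have centre $2$, in the large and the small chamber, respectively.
\end{itemize}

\begin{definition}
The \emph{reference word} $W$ is the word without a shift in which $C_v$ hops in block $q$ exactly when $q\equiv 1\pmod{3^v}$, and $C_*$ hops in block $q$ exactly when $q=2i+f_i$ for some $i$.
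\end{definition}

The word $W$ is sparse, and each of its letters stays in one class forever. The triple $C_0$ hops in every block.

\begin{theorem}\label{refthm}
Every repetition in $W$ with $e\geq k+1$ satisfies $p\geq (k-1)(e+6k)$. Hence $W$ is a threshold word.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem~\ref{shortthm}. For the first, we begin by showing that $B$ divides $p$.

Some factor of $u$ of length $6$ lies in a single segment in each occurrence. If $k$ is even, this is because the walls of the two occurrences cut the first $k\geq 16$ letters of $u$ into at most three pieces. If $k$ is odd, it is because $u$ contains a whole segment. Let this factor advance by $t$ rows and $s$ columns in a chamber with $m$ columns.

Its letters keep their lanes. Otherwise, two letters at distance $2$ would occupy adjacent slots in one order in the first occurrence and in the opposite order in the second. This cannot happen within a triple, whose letters are only rotated. Nor can it happen between two classes, since there are at least three classes.

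So the letters in three consecutive slots of lane R each move by $(t-s)/2$ slots, and each stays in its class. As classes are intervals of length at most $3$ and $m\geq 8$, this forces $(t-s)/2\equiv 0\pmod m$. In the same way $(t+s)/2\equiv 0\pmod m$. Since $|s|<m$, we get $s=0$ and $2m\mid t$. If $k$ is odd, then every letter of $u$ now keeps its column and lane. Besides the whole segment, $u$ contains three letters of the other chamber that are nearest a wall. They occupy consecutive slots, and the same argument applies to them. Thus $T\mid t$ in both cases, and we write $p=jB$.

Every letter of $u$ has the same slot in the two occurrences. So whenever the first occurrence contains a letter of a triple in row $\tau$, the number of hops of that triple between rows $\tau$ and $\tau+jT$ is divisible by $3$. Every letter occurs in $u$. If $3^v\mid j$, then the number of hops of $C_v$ is $j/3^v$, and so $3^{v+1}\mid j$. By induction, $M\mid j$.

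Let $t_*$ be the time of $C_*$, and let $I_q$ be the set of rows $\tau$ with $t_*+qT<\tau\leq t_*+(q+1)T$. Up to an additive constant, the number of hops of $C_*$ that precede a row of $I_q$ is $N(q)$, where
\[
N(2i)=i+1-f_i,\qquad N(2i+1)=i+1.
\]
If $j=2g+1$, then $g\equiv 1\pmod 3$. In that case $N(q+j)-N(q)$ is $g$ or $g+1$ for every $q$, and is never divisible by $3$. Hence $j=2Md$ for some $d\geq 1$. Now $N(2i+j)-N(2i)\equiv f_i-f_{i+Md}\pmod 3$, so $f_i=f_{i+Md}$ whenever the first occurrence contains a whole row of $I_{2i}$. By Lemma~\ref{sequence}\ref{fa}, it contains at most $(8d-1)T$ whole rows. Since $B\geq 8k$ and $M\geq 4k$, we conclude that
\[
e+6k<(8d-1)B+8k\leq 8dB\leq\frac{2MdB}{k-1}=\frac{p}{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{unique}
If two factors of $W$ whose starting positions differ by $D\geq 1$ are equal up to renaming, then their length $\ell$ is $O(\log 2D)$. The implied constant depends only on $k$.
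\end{lemma}

\begin{proof}
By Lemma~\ref{facts}\ref{stack}, a position $x$ is a hop exactly when $W(x)=W(x+k)$ and $W(x-1)=W(x+2k-1)$. So the two factors have their hops in the same places, except possibly near their ends. We may assume that $\ell\geq 5B$. Two hops are congruent modulo $B$ exactly when they belong to the same triple, and only $C_0$ hops in three consecutive blocks. Hence $D=jB$ for some $j$.

Now compare the hops of $C_*$. If $j$ is even, then $f_i=f_{i+j/2}$ for $\ell/(2B)-O(1)$ consecutive $i$. If $j$ is odd, then for that many consecutive $i$ exactly one of the blocks $2i+1$ and $2i+2$ has a hop of $C_*$, which says that $f_i=f_{i+1}$. The result follows from Lemma~\ref{sequence}\ref{fb}.
\end{proof}

We now describe how pieces of $W$ are joined. A \emph{joint} consists of two rests of $W$, its \emph{exit} and its \emph{entry}, each of which may be translated by any multiple of $\Lambda$. We use two joints for each $k$. Below, $\tau_1$ is whichever of $a+10$ and $a+11$ is even.
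\[
\begin{array}{l|c|c|c|l}
 & \mbox{joint} & \mbox{exit} & \mbox{entry} & \mbox{shift}\\\hline
k\mbox{ even} & J_+ & (0,1) & (-2,k) & \mbox{right}\\
 & J_- & (-k,k) & (-k,1) & \mbox{left}\\\hline
k\mbox{ odd} & J_1 & (\tau_1,1) & (a-3,b) & \mbox{right}\\
 & J_2 & (\tau_1+2,1) & (a-3,b) & \mbox{right}
\end{array}
\]
In blocks congruent to $-1$ or $0$ modulo $2M$, only $C_0$ and $C_*$ can hop. The possible hops nearest to the listed rests are as follows. For even $k$, the triple $C_0$ hops in a row between $-k+6$ and $-8$, and $C_*$ may hop in rows $10-2k$ and $10$. For odd $k$, the triple $C_0$ hops in row $a+4$, and $C_*$ may hop in rows $8b+4-T$ and $8b+4$. In particular, every hop is at distance at least $5k$ from every exit and entry.

All of the listed rests, and the states at them, lie in rows of the set $I_{-1}$ from the proof of Theorem~\ref{refthm}. Between such a row and its translate by $2MT$ rows, every triple hops a multiple of $3$ times. So the slots of the letters at an exit or entry, and the state there, are unchanged by translation by $\Lambda$.

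A \emph{glued word} has the rests of $W$ up to an exit $x_0$, followed by the rests of $W$ from an entry of the same joint onward, translated so that the entry falls on $x_0$. It is a sparse word with a shift at $x_0$, in the direction shown in the table. Let $W'$ be the translated copy of $W$. The rests of $W$ and $W'$ agree strictly between $x_0-k+1$ and $x_0+k-1$. So, after renaming the letters of $W'$, the glued word agrees
\[
\mbox{with $W$ on } H=(-\infty,x_0+2k-2]\quad\mbox{and}\quad\mbox{with $W'$ on } H'=[x_0-k+2,\infty).
\]
Call a repetition in the glued word \emph{mixed} if its first occurrence lies in $H$ but not in $H'$, and its second lies in $H'$ but not in $H$.

\begin{lemma}\label{glue}
If $W$ and $W'$ have no common factor of length $6k$, and no mixed repetition is bad, then the glued word is a threshold word.
\end{lemma}

\begin{proof}
By Theorem~\ref{refthm}, the two occurrences of a bad repetition cannot both lie in $H$, or both in $H'$. As the repetition is not mixed, one occurrence lies in neither, and so it contains $H\cap H'$. Suppose that this is the second occurrence. Write $u=u_1u_2$, where $u_1$ ends at the last position of $H$. Then $u_1$ gives a repetition in $W$ of excess at least $3k-3$, so $p\geq(k-1)(|u_1|+6k)$. If $|u_2|\geq 6k$, then the prefix of $u_2$ of length $6k$ lies in $H$ in the first occurrence and in $H'$ in the second, contrary to the hypothesis. So $e<|u_1|+6k$, and the repetition is not bad. The other case is symmetric.
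\end{proof}

A \emph{stretch} is an interval of $W$ that runs from an entry to a later exit. Its length modulo $\Lambda$ depends only on the two joints involved. So does the permutation of $\{1,\dots,k\}$ that takes the index of each letter in the entry state to its index in the exit state. A \emph{circuit} is a nonempty cyclic sequence of joints, and it calls for one stretch from each joint to the next. It is \emph{closed} if the product of the permutations of these stretches is the identity. Its \emph{residue} is the sum of their lengths modulo $\Lambda$.

\begin{lemma}\label{assemble}
Suppose that every glued word is a threshold word, and that every residue modulo $\Lambda$ is the residue of a closed circuit. Then there is a circular threshold word of every sufficiently large length.
\end{lemma}

\begin{proof}
Fix one closed circuit for each residue. Let $n$ be large, and let $K$ be the number of joints in the circuit with residue $n$; thus $K$ is bounded. Choose the stretches of this circuit to have total length $n$ and individual lengths at least $n/(2K)$, and to be pairwise disjoint inside an interval of $W$ of length $2n$. Place their rests end to end, and repeat with period $n$. Since the circuit is closed, the resulting word has period $n$. We must show that it has no bad repetition with $p+e\leq n$.

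If the span of such a repetition contains at most one junction between stretches, then up to renaming it is a factor of a glued word, which is impossible. Otherwise $p+e\geq n/(2K)$, and so $e>(p+e)/k\geq n/(2Kk)$. Cut $u$ at the junctions in both occurrences. There are at most $2K+1$ pieces, so some piece has length at least $n/(2Kk(2K+1))$. Since $0<p<n$ and the stretches are disjoint, its two occurrences are renamed copies of factors of $W$ at distinct positions, at most $2n$ apart. For large $n$ this contradicts Lemma~\ref{unique}.
\end{proof}

\section{$\CRTI(k)=\tfrac{k}{k-1}$ for even $k\geq 16$}\label{even}

Let $k=2h$ be even, and consider a glued word. Number the rows of $W$ and of $W'$ so that the exit and the entry are as in the table. Then the cell $(\tau,c)$ of $W'$ is at position $k\tau+c+(k\pm 1)$, where the sign is that of the joint $J_\pm$. In $W$, the crossing letter $\gamma$ has slot $0$, which is a class by itself.

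Compare the row of the exit in $W$ with the row of the same number in $W'$. The slot formulas give the following.
\begin{itemize}
\item At $J_+$, the letter $\gamma$ passes from slot $0$ to slot $h-1$, and the letters in slots $1,\dots,h-1$ move down by one slot.
\item At $J_-$, the letter $\gamma$ passes from slot $0$ to slot $h$, and the letters in slots $1,\dots,h$ move down by one slot.
\end{itemize}
All other letters keep their slots. So $J_+$ acts on the slots as an $h$-cycle, and $J_-$ as an $(h+1)$-cycle. Both fix $C_0\subseteq[h+2,k-2]$ pointwise. Since $C_0$ hops in every block, its three letters have the same slots in $W$ and in $W'$, row by row.

\begin{lemma}\label{evenwall}
Let $u$ be a common factor of $W$ and $W'$. An occurrence of $\gamma$ in $u$ that has two letters of $u$ on each side lies in a row of $W$ congruent to $-1$, $0$, $1$, or $2$ modulo $k$. Hence $|u|\leq 5k+8$.
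\end{lemma}

\begin{proof}
The letters that ever occupy a slot adjacent to that of $\gamma$ in $W$ are among those in slots $\pm1,\pm2,\pm3$ at the exit. The joint takes these letters to slots in $[0,2]\cup[k-3,k-1]$. In $W'$, the letter $\gamma$ belongs to a triple with centre $j$, where $j=8$ if $h=8$, and $h-2\leq j\leq h+1$ in general. So $7\leq j\leq k-8$, and this triple and the two classes next to it lie in $[3,k-4]$. Therefore no letter is ever adjacent to $\gamma$ in slot order both in $W$ and in $W'$.

Let the given occurrence of $\gamma$ lie in column $c$ of $W$ and column $c'$ of $W'$. If $c,c'\leq k-2$, then the letter two places to its right has an adjacent slot in both words. The same holds on the left if $c,c'\geq 3$. So one of $c,c'$ is at least $k-1$ and the other is at most $2$. In particular $c\in\{1,2,k-1,k\}$, and slot $0$ lies in these columns only in the stated rows.

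Finally, a factor of length $5(k+1)+4$ contains five consecutive occurrences of $\gamma$, each with two letters on both sides. These cannot all lie in the stated rows.
\end{proof}

\begin{lemma}\label{evenglue}
For even $k$, every glued word is a threshold word.
\end{lemma}

\begin{proof}
By Lemmas~\ref{glue} and~\ref{evenwall}, it suffices to rule out a bad mixed repetition. By Theorem~\ref{shortthm} and Lemma~\ref{evenwall}, it would have
\[
p\geq(k-1)(k+4)\quad\mbox{and}\quad k+5\leq e\leq 5k+8.
\]
The prefix of $u$ of length $k+5$ contains an occurrence of $\gamma$ with two letters on each side. So in the first occurrence this prefix lies within eight consecutive rows of $W$, congruent to $-3,\dots,4$ modulo $k$. In each of these rows, the slots $h+2,\dots,k-2$ all lie in one lane. The letters of $C_0$ therefore occupy the first, third, and fifth places of a factor of length $5$ in each row. These factors begin at most $k+1$ positions apart, so $u$ contains one of them. Call its three letters $\x,\y,\z$, from left to right.

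The letters of a triple are within four columns of one another in every row, so no wall separates $\x,\y,\z$ in the second occurrence. They therefore lie in one lane there too. A change of lane would exchange the slots of $\x$ and $\z$, which hops cannot do. So all three have the same lane and the same slots in the two occurrences.

Suppose that $\y$ lies in cell $(\tau,c)$ of $W$ in the first occurrence, and in cell $(\tau+t,c+s)$ of $W'$ in the second. Then $|s|\leq k-5$. As $\y$ is in the centre slot of $C_0$ both times, we have $t-s=2kg$ in lane R, or $t+s=2kg$ in lane L, where $g$ is the signed number of hops of $C_0$ between the two rows. The slots agree, so $3\mid g$. From $p=kt+s+(k\pm1)$ we obtain
\[
\bigl|\,p-2k^2g-(k\pm 1)\bigr|\leq (k+1)(k-5).
\]
If $g\leq 0$, then $p\leq(k+1)(k-4)$, which is too small. If $g\geq 3$, then
\[
p\geq 5k^2+5k+4>(k-1)(5k+8)\geq(k-1)e,
\]
and the repetition is not bad.
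\end{proof}

\begin{theorem}\label{eventhm}
For every even $k\geq 16$, there is a circular threshold word on $k$ letters of every sufficiently large length.
\end{theorem}

\begin{proof}
Let $\alpha$ be a positive multiple of $h$, and let $\alpha'$ be a positive multiple of $h+1$. Consider the circuit with $\alpha$ joints $J_+$ followed by $\alpha'$ joints $J_-$. A stretch between two equal joints returns every letter to its slot. The stretch from $J_+$ to $J_-$ and the stretch from $J_-$ to $J_+$ permute the slots in mutually inverse ways. The two runs of joints act trivially, by the choice of $\alpha$ and $\alpha'$. So the circuit is closed.

Its residue is the sum, over its joints, of the exit minus the entry. This is $\alpha(k+1)+\alpha'(k-1)$. The numbers $h(2h+1)$ and $(h+1)(2h-1)$ are coprime, so every residue modulo $\Lambda$ occurs. Now apply Lemmas~\ref{evenglue} and~\ref{assemble}.
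\end{proof}

\section{$\CRTI(k)=\tfrac{k}{k-1}$ for odd $k\geq 17$}\label{odd}

Let $k=a+b$ be odd, and consider a glued word. Let $\cA$ be the set of letters in the small chamber of $W$, and let $\cB$ be the set of letters other than $\gamma$ in its large chamber. Both sets have $a$ elements. The segments of $W$ consist alternately of $\cA$ and $\cB\cup\{\gamma\}$, while those of $W'$ consist alternately of $\cA\cup\{\gamma\}$ and $\cB$.

\begin{lemma}\label{oddwall}
Let $u$ be a common factor of $W$ and $W'$ with $|u|\geq k+1$. Then every occurrence of $\gamma$ in $u$ is at an end of its segment, both in $W$ and in $W'$. Hence $|u|\leq 3k+2$.
\end{lemma}

\begin{proof}
Suppose that such an occurrence is interior to its segment in $W$. On one side of it, $u$ has at least $a+1$ further letters. On that side, $\gamma$ is followed by between $1$ and $a-1$ letters of $\cB$ and then by a letter of $\cA$. But in $W'$, every maximal run of letters of $\cB$ has length $a$. The argument for $W'$ is the same, with $\cA$ and $\cB$ interchanged.

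No letter is at an end of its segment in three consecutive rows, even at a hop; see~\eqref{hoptable}. A factor of length $3(k+1)$ contains three consecutive occurrences of $\gamma$, so $|u|\leq 3k+2$.
\end{proof}

\begin{lemma}\label{oddglue}
For odd $k$, every glued word is a threshold word.
\end{lemma}

\begin{proof}
By Lemmas~\ref{glue} and~\ref{oddwall}, it suffices to rule out a bad mixed repetition. By Theorem~\ref{shortthm} and Lemma~\ref{oddwall}, it would have $k+1\leq e\leq 3k+2$. Its span contains $x_0$ and has length less than $k(3k+2)=k(6b-1)$.

Number the rows of the glued word so that $x_0=(0,1)$. The hops of triples other than $C_0$ are more than $7b$ rows from $x_0$, so at most two hops lie in the span. One is a hop of $C_0$ in $W$, on letters of $\cA$. It is in row $-6$ or $-8$ if $a$ is even, and in row $-7$ or $-9$ if $a$ is odd. In every case its row is at least $-a$. The other is a hop of $C_0$ in $W'$, on letters of $\cB$, in row $7\leq a-1$.

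For $1\leq j\leq a-1$, the letter $\gamma$ occupies the cells $(-j,1+j)$ and $(j,k+1-j)$, which are interior to their segments. The first occurrence of $u$ does not lie in $H'$, so it begins at or before $(-1,2)$. By Lemma~\ref{oddwall} it avoids the cells $(-j,1+j)$, and these are only $k-1$ positions apart. So it ends before $(1-a,a)$. In the same way, the second occurrence ends at or after $(1,k)$, and therefore begins after $(a-1,b+2)$.

Since $e\geq k+1$, the first occurrence contains a whole segment, which lies in a row numbered at most $-a$. This segment contains all of $\mathcal{X}$, where $\mathcal{X}$ is $\cA$ or $\cB$. In the second occurrence the letters of $\mathcal{X}$ are again within distance $a$ of one another, so they lie in a single segment, in a row numbered at least $a$. They have the same relative positions in the two segments. Hence their two cyclic orders are either equal or opposite.

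However, exactly one hop acts on $\mathcal{X}$ between these two rows, and nothing else changes its cyclic order. A hop changes a cyclic order $\x\y\z\mathtt{w}\cdots$ into $\z\x\y\mathtt{w}\cdots$. This preserves the orientation of $\x,\y,\z$ and reverses that of $\y,\z,\mathtt{w}$. So the two orders are neither equal nor opposite, a contradiction.
\end{proof}

The joints $J_1$ and $J_2$ have the same entry. So there are just two kinds of stretch, according to the exit. Let $\pi_1$ and $\pi_2$ be their permutations. Their lengths modulo $\Lambda$ are $L$ and $L+2k$, where
\[
L=k(\tau_1-a+3)-a.
\]
The number $L$ is odd because $\tau_1$ is even, and it is coprime to $k$ because $a$ is.

\begin{lemma}\label{generate}
The permutations $\pi_1$ and $\pi_2$ generate the symmetric group $S_k$, and $\rho=\pi_2\pi_1^{-1}$ is odd.
\end{lemma}

\begin{proof}
The two exit states are the rows $\tau_1$ and $\tau_1+2$, and there is no hop between them. Going down two rows adds $1$ to the slot of every column. Hence $\rho=\zeta\xi$, where $\zeta$ is a $b$-cycle on $\{1,\dots,b\}$ and $\xi$ is an $a$-cycle on $\{b+1,\dots,k\}$. Since $b=a+1$, the permutation $\rho$ is odd, and both $\zeta$ and $\xi$ are powers of it.

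In the entry state, the letters of the large chamber have indices $1,b+1,\dots,k$. So $\pi_1^{-1}\zeta\pi_1$ is a cycle on these indices, and its support meets that of $\zeta$ only in $1$. The commutator of these two cycles is a $3$-cycle on $1$, a neighbour of $1$ in $\zeta$, and an index greater than $b$. Conjugating by powers of $\zeta$ and $\xi$ gives a $3$-cycle on $\{i,\zeta(i),j\}$ whenever $i\leq b<j$. The supports of these $3$-cycles form a connected hypergraph on $\{1,\dots,k\}$, so they generate the alternating group. Together with $\rho$ they generate $S_k$.
\end{proof}

\begin{theorem}\label{oddthm}
For every odd $k\geq 17$, there is a circular threshold word on $k$ letters of every sufficiently large length.
\end{theorem}

\begin{proof}
Closed circuits correspond to nonempty products of $\pi_1$ and $\pi_2$ that equal the identity. Their residues form a nonempty subset of $\Z/\Lambda\Z$ that is closed under addition, and hence a subgroup. Suppose that this subgroup is proper. Then some prime $q$ dividing $\Lambda$ divides all of these residues.

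Two products that give the same permutation then have the same total length modulo $q$, as we see by completing both with the same product for the inverse. By Lemma~\ref{generate}, length modulo $q$ thus defines a homomorphism $\psi\colon S_k\to\Z/q\Z$, with $\psi(\pi_1)=L$ and $\psi(\rho)=2k$. It is nontrivial, since $\gcd(L,2k)=1$. So $q=2$ and $\psi$ is the parity map. But $\rho$ is odd and $\psi(\rho)=2k=0$, a contradiction.

Hence every residue occurs, and Lemmas~\ref{oddglue} and~\ref{assemble} apply.
\end{proof}

Theorems~\ref{eventhm} and~\ref{oddthm} together prove Theorem~\ref{main}.

\section{Conclusion}

We have shown that
\[
\CRTI(k)=\CRTW(k)=\RT(k)=\frac{k}{k-1}\qquad\mbox{for all } k\geq 16.
\]
Along the way, Theorem~\ref{refthm} gives a proof by hand of Dejean's conjecture for these alphabets.

The construction also gives exponentially many threshold words. Let $X_m$ be the number of binary words of length $m$ that occur in some sequence as in Lemma~\ref{sequence}. By compactness, in a valid finite word every factor of length $m$ that is far enough from the ends is one of these. Since $c_\ell\geq(5/3)^\ell$ for all $\ell$, it follows that $X_m\geq(5/3)^m$. The blocks $0,\dots,2m$ of the reference word determine $f_0,\dots,f_{m-1}$, so there are at least $(5/3)^m$ threshold words of length $(2m+1)B$. This proves Ochem's conjecture on exponential growth~\cite{Ochem} for every $k\geq 16$. The cases left open in~\cite{CMR20} were $k=12,14,\dots,26$; see also~\cite{Tunev} for a computer-assisted approach to small alphabets.

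The conjecture of Currie, Mol, and Rampersad on $\CRTI(k)$ remains open for $4\leq k\leq 15$. For these alphabets the chambers do not hold the five triples that our schedule needs. We have also made no attempt to find the least length beyond which circular threshold words always exist.

\end{document}
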